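\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{{\rm S}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\Lap}{\Delta}
\newcommand{\AH}{{\mathbb A}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Spatial asymptotics of heat flow on $\R^d$ via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of McOwen and Topalov that the heat flow is an analytic semigroup of
angle $\pi/2$, with polynomial growth, on spaces of functions with asymptotic expansions as $|x|\to\infty$.
The fundamental theorem of calculus shows that translations act on these spaces with polynomial growth,
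and the theorem follows by averaging the translations against the Gaussian.
The argument also lowers the growth exponent, identifies the domain of the generator, and applies to
all $1\le p<\infty$ and $m\ge 0$.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The heat equation $u_t=\Lap u$ on $\R^d$, $d\ge 1$, with initial data $u|_{t=0}=v$ is solved by
$u(t)=S(t)v$, where $S(0):=I$ and
\begin{equation}\label{eq:Gaussian}
\big(S(z)v\big)(x):=\int_{\R^d}G_z(y)\,v(x-y)\,dy,\quad
G_z(y):=\frac{e^{-|y|^2/4z}}{(4\pi z)^{d/2}},\quad \re z>0.
\end{equation}
Put $r:=|x|$ and $\theta:=x/|x|\in\s^{d-1}$, and suppose that
\[
v(x)=b_0(\theta)+\frac{b_1(\theta)}{r}+\cdots+\frac{b_N(\theta)}{r^N}+o\Big(\frac{1}{r^N}\Big)
\quad\hbox{as $|x|\to\infty$}.
\]
McOwen and Topalov \cite{MT-heat} proved that such expansions persist for $t>0$, in the strong sense that
\eqref{eq:Gaussian} is an analytic semigroup on a Banach space of functions of this form.
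Our purpose is to give an elementary proof of their theorem. We first recall their spaces.
Functions are complex valued, $1\le p<\infty$, $m,N\in\Z_{\ge 0}$, and $\x:=\sqrt{1+|x|^2}$.
We fix a smooth cut-off $\chi(r)$ that equals $0$ for $r\le 1$ and $1$ for $r\ge 2$.

\medskip

\noindent{\em The remainder space $H^{m,p}_N$.} This is the space of functions on $\R^d$ with finite norm
\[
\|f\|_{H^{m,p}_N}:=\sum_{|\alpha|\le m}\|\x^N\partial^\alpha f\|_{L^p}.
\]
Cutting off and mollifying shows that $C^\infty_c(\R^d)$ is dense in it.

\medskip

\noindent{\em The asymptotic spaces $\AH^{m,p}_N$ and $\AH^{m,p}_{n,N}$.} Let $N^*$ be the integer with
\begin{equation}\label{eq:N*}
N-1<N^*-d/p\le N.
\end{equation}
The Banach space $\AH^{m,p}_N$ consists of the functions
\begin{equation}\label{eq:expansion}
v=\chi(r)\sum_{k=0}^{N^*}\frac{b_k(\theta)}{r^k}+f,\qquad b_k\in H^{m+1+N^*-k,p}(\s^{d-1}),\quad f\in H^{m,p}_N,
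\end{equation}
and its norm is
\[
\|v\|_{\AH^{m,p}_N}:=\sum_{k=0}^{N^*}\|b_k\|_{H^{m+1+N^*-k,p}}+\|f\|_{H^{m,p}_N}.
\]
The {\em asymptotic coefficients} $b_k$ are determined by $v$, and \eqref{eq:Gaussian} converges absolutely for
such $v$ (see Appendix \ref{sec:appendix}). For any $n\ge 0$, the conditions $b_k=0$ for $k<n$ define
a closed subspace $\AH^{m,p}_{n,N}$. For $n>N^*$ this subspace is $H^{m,p}_N$.

\medskip

A semigroup on a Banach space $X$ is {\em analytic of angle $\pi/2$} if it extends to a holomorphic
$\mathcal{L}(X)$-valued semigroup on $\re z>0$ that tends strongly to $I$ as $z\to 0$ in each sector
$|\arg z|\le\pi/2-\epsilon$, $0<\epsilon<\pi/2$. The result is as follows.

\begin{Th}\label{th:main}
Let $1\le p<\infty$ and $m,N\in\Z_{\ge 0}$.
\begin{enumerate}
\item[(a)] The operators $\{S(t)\}_{t\ge 0}$ form a strongly continuous semigroup on $\AH^{m,p}_N$ that is
analytic of angle $\pi/2$. For each $0<\epsilon<\pi/2$ there is a constant $C$ such that
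\begin{equation}\label{eq:growth}
\|S(z)\|_{\mathcal{L}(\AH^{m,p}_N)}\le C\,(1+|z|)^{(N+N^*+1)/2}\quad\hbox{for }|\arg z|\le\pi/2-\epsilon.
\end{equation}
\item[(b)] The generator is the distributional Laplacian with domain
\[
D=\big\{v\in\AH^{m,p}_N : \Lap v\in\AH^{m,p}_N\big\},
\]
and $D$ contains $\AH^{m+2,p}_N$.
\item[(c)] If $v\in\AH^{m,p}_{n,N}$ and $\re z>0$, then $S(z)v-v\in\AH^{m,p}_{n+2,N}$. In particular, if $N\ge 1$
and $v\in\AH^{m,p}_N$, then the two leading asymptotic coefficients of $S(t)v$ equal $b_0$ and $b_1$ for all $t\ge 0$.
\end{enumerate}
\end{Th}

\begin{Rem}
This contains \cite[Theorem 1.1]{MT-heat}, which assumes $1<p<\infty$ and $m>d/p$, has the larger exponent
$(N+N^*+2)/2$, and asserts about the domain that $D\supseteq\AH^{m+2,p}_N$.
Our constants may depend on $d,p,m,N$, and $\chi$; see Remark \ref{rem:m} for the dependence on $m$.
\end{Rem}

The idea is to deal with one derivative at a time. The last coefficient $b_{N^*}$ has just one derivative more than
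the remainder, so the Laplacian of the last asymptotic term need not belong to $\AH^{m,p}_N$.
A {\em first} derivative of an asymptotic term, however, stays in the space and moves one step down the finite chain
\[
\AH^{m,p}_N\supseteq\AH^{m,p}_{1,N}\supseteq\cdots\supseteq\AH^{m,p}_{N^*+1,N}=H^{m,p}_N.
\]
In Section \ref{sec:translations} we estimate translations by induction along this chain.
In Section \ref{sec:semigroup} we obtain Theorem \ref{th:main} by reading \eqref{eq:Gaussian} as
an average of translations.

\medskip

Let us compare this with earlier work. The proof in \cite{MT-heat} first constructs the semigroup on weighted Sobolev
spaces from Hankel function bounds on the resolvent and from $L^p$ elliptic regularity. It then solves a system of ODEs for
the coefficients, recovers the lost derivative by a smoothing estimate in Duhamel's formula, and identifies the result
with \eqref{eq:Gaussian} through a uniqueness theorem. None of these steps is needed here.
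The later paper \cite{MT-NS} proves analyticity and finds the domain on a different family of asymptotic spaces,
with log terms, again by resolvent estimates.

Both halves of our argument have precedents. Averaging a group against the Gaussian is the classical Weierstrass formula;
see \cite[\S\,3.7]{ABHN}, and \cite{Nelson} for Lie groups. Convolution on Banach spaces of distributions with polynomially
bounded translations is treated in general in \cite{DPV}. On the asymptotic spaces, McOwen and Topalov \cite{MT-groups}
established the mapping properties of derivatives and proved, by Taylor expansion, that composition with asymptotic
diffeomorphisms is continuous. For large enough $m$ this includes the continuity of translations.
What we add is the short induction that gives a global polynomial bound for translations, and the observation that the
whole theorem follows from it. No result of these works is assumed below.

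\section{The translation group on $\AH^{m,p}_N$}\label{sec:translations}
From now on we write $X:=\AH^{m,p}_N$ and $X_k:=\AH^{m,p}_{k,N}$, and $\|\cdot\|$ denotes the norm of $X$. We set
\[
(\tau_yv)(x):=v(x-y),\qquad\nu:=N+N^*+1.
\]

\begin{Prop}\label{pr:translations}
Let $0\le k\le N^*+1$ and $v\in X_k$. Then $y\mapsto\tau_yv$ is a continuous map $\R^d\to X_k$, and
\begin{equation}\label{eq:translations}
\|\tau_yv\|\le C\,(1+|y|)^{\nu-k}\,\|v\|,\qquad\tau_yv-v\in X_{k+1},
\end{equation}
with $C$ independent of $v$ and $y$.
\end{Prop}

The proof rests on one computation in polar coordinates.

\begin{Lem}\label{le:derivative}
Let $0\le k\le N^*$ and $a=\chi(r)\,b(\theta)/r^k$ with $b\in H^{m+1+N^*-k,p}(\s^{d-1})$.
Then $\partial_ja\in X_{k+1}$ and $\|\partial_ja\|\le C\,\|a\|$ for $1\le j\le d$.
\end{Lem}

\begin{proof}
We have $\partial_j=\theta_j\partial_r+r^{-1}T_j$, where $T_j$ is a smooth vector field on $\s^{d-1}$
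(zero if $d=1$). Hence
\[
\partial_ja=\chi(r)\,\frac{T_jb-k\,\theta_jb}{r^{k+1}}+\chi'(r)\,\frac{\theta_jb}{r^k}.
\]
Both numerators have norm at most $C\|a\|$ in $H^{m+N^*-k,p}(\s^{d-1})$. If $k<N^*$, this is exactly the regularity
required for the first summand to be an asymptotic term of order $k+1$. If $k=N^*$, the first summand decays like
$r^{-N^*-1}$, so it is a remainder of norm at most $C\|a\|$ by Lemma \ref{le:background}(a).
The second summand is supported in $1\le r\le 2$, so the same lemma applies to it for every $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:translations}]
We use downward induction on $k$. For $k=N^*+1$ we have $X_k=X_{k+1}=H^{m,p}_N$ and $\nu-k=N$.
The inequality $\langle x+y\rangle\le(1+|y|)\x$ gives $\|\tau_yv\|\le(1+|y|)^N\|v\|$.
Continuity in $y$ is clear for $v\in C^\infty_c(\R^d)$, and by this bound and density it holds for all $v\in H^{m,p}_N$.

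Now let $k\le N^*$ and assume the statement for $k+1$. Write $v\in X_k$ as $v=a+w$ with $a=\chi\,b_k/r^k$ and
$w\in X_{k+1}$, so that $\|v\|=\|a\|+\|w\|$. We claim that
\begin{equation}\label{eq:key}
\tau_yv=a+\tau_yw-\sum_{j=1}^dy_j\int_0^1\tau_{sy}(\partial_ja)\,ds.
\end{equation}
By Lemma \ref{le:derivative}, the induction hypothesis applies to $\partial_ja$ as well as to $w$.
The integrands are therefore continuous functions of $(s,y)$ with values in $X_{k+1}$, so the integrals exist in
$X_{k+1}$ and are continuous in $y$. When paired with $\phi\in C^\infty_c(\R^d)$, formula \eqref{eq:key} is the
fundamental theorem of calculus for $s\mapsto\int a(x)\,\phi(x+sy)\,dx$. This proves the claim.

It follows from \eqref{eq:key} that $y\mapsto\tau_yv$ is continuous in $X_k$, that $\tau_yv-v\in X_{k+1}$, and that
\[
\|\tau_yv\|\le\|a\|+C\,(1+|y|)^{\nu-k-1}\big(\|w\|+|y|\,\|a\|\big)\le C'\,(1+|y|)^{\nu-k}\,\|v\|.\qedhere
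\]
\end{proof}

\section{The heat semigroup on $\AH^{m,p}_N$}\label{sec:semigroup}
The Fourier transform of $G_z$ is $e^{-z|\xi|^2}$. Hence, for parameters in the half-plane $\re z>0$,
\begin{equation}\label{eq:kernel}
\int_{\R^d}G_z\,dy=1,\qquad G_{z_1}*G_{z_2}=G_{z_1+z_2},\qquad\partial_zG_z=\Lap G_z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $v\in X$ and $\re z>0$ we have
\begin{equation}\label{eq:average}
S(z)v=\int_{\R^d}G_z(y)\,\tau_yv\,dy.
\end{equation}
Indeed, by Proposition \ref{pr:translations} with $k=0$ the right side is a convergent Bochner integral in $X$.
Pairing it with a test function and using Fubini's theorem shows that it equals \eqref{eq:Gaussian}.

\smallskip

(a) By \eqref{eq:translations}, the linear map that sends $g$ to the operator $v\mapsto\int g(y)\,\tau_yv\,dy$ is bounded
from $L^1\big((1+|y|)^\nu dy\big)$ to $\mathcal{L}(X)$. The map $z\mapsto G_z$ is holomorphic with values in this
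$L^1$ space, because $G_z$ and its first two $z$-derivatives are bounded by $Ce^{-c|y|^2}$, with $c>0$, locally uniformly in
$\re z>0$. Thus $z\mapsto S(z)\in\mathcal{L}(X)$ is holomorphic, and it is a semigroup by \eqref{eq:kernel}.

For $z\ne 0$ with $|\arg z|\le\pi/2-\epsilon$, rescaling $y$ in \eqref{eq:average} gives
\[
S(z)v=\int_{\R^d}G_{z/|z|}(y)\,\tau_{\sqrt{|z|}\,y}\,v\,dy,\qquad
\big|G_{z/|z|}(y)\big|\le e^{-|y|^2(\sin\epsilon)/4}.
\]
By \eqref{eq:translations} we have $\|\tau_{\sqrt{|z|}\,y}\,v\|\le C(1+|z|)^{\nu/2}(1+|y|)^\nu\|v\|$, and
\eqref{eq:growth} follows. Since the kernel has integral one, dominated convergence also gives
\[
\|S(z)v-v\|\le\int_{\R^d}e^{-|y|^2(\sin\epsilon)/4}\,\big\|\tau_{\sqrt{|z|}\,y}\,v-v\big\|\,dy\to 0
\]
as $z\to 0$ in the sector.

\smallskip

(b) Let $\Lambda$ be the generator and let $v\in X$. By \eqref{eq:kernel}, $S(t)v$ solves the heat equation for $t>0$,
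and by (a) it is continuous in $X$ for $t\ge 0$. Integrating in time, we obtain the identity of distributions
\begin{equation}\label{eq:generator}
\frac{S(t)v-v}{t}=\Lap\Big(\frac{1}{t}\int_0^tS(s)v\,ds\Big).
\end{equation}
As $t\to 0$, the right side tends to $\Lap v$ in the sense of distributions. So if $v$ is in the domain of $\Lambda$,
then $\Lap v=\Lambda v\in X$. Conversely, suppose that $\Lap v\in X$. Convolution with $G_s$ commutes with $\Lap$ on tempered
distributions, so the right side of \eqref{eq:generator} equals $\frac1t\int_0^tS(s)\Lap v\,ds$, which tends to $\Lap v$
in $X$. Hence $\Lambda=\Lap$ with domain $D$.

Applying Lemma \ref{le:derivative} to each asymptotic term shows that $\partial_j$ maps $\AH^{m+1,p}_N$ into
$\AH^{m,p}_N$ for every $m\ge 0$. Using this twice, we get $\AH^{m+2,p}_N\subseteq D$.

\smallskip

(c) Since $G_z$ is even and has integral one,
\[
S(z)v-v=\frac12\int_{\R^d}G_z(y)\,(\tau_y+\tau_{-y}-2I)v\,dy
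=-\frac12\int_{\R^d}G_z(y)\,(\tau_y-I)(\tau_{-y}-I)v\,dy.
\]
By Proposition \ref{pr:translations}, each factor $\tau_{\pm y}-I$ maps $X_k$ into $X_{k+1}$ for every $k\ge 0$
(recall that $X_k=H^{m,p}_N$ for all $k>N^*$). For $v\in X_n$ the integrand therefore lies in the closed subspace
$X_{n+2}$, and so does the integral. The last assertion is the case $n=0$.
\end{proof}

\appendix

\section{Elementary properties of the spaces}\label{sec:appendix}
For completeness we verify the basic properties of the spaces that were used above (cf.\ \cite{MT-groups}).
Observe that, by \eqref{eq:N*}, for an integer $k$ we have
\begin{equation}\label{eq:threshold}
\int_1^\infty r^{(N-k)p+d-1}\,dr<\infty\quad\hbox{if and only if}\quad k>N^*.
\end{equation}

\begin{Lem}\label{le:background}
\begin{enumerate}
\item[(a)] Let $\eta(r)$ be smooth and vanish for $r\le 1$, and suppose that $\eta$ and each of its derivatives is
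$O(r^{-N^*-1})$. Then $b\mapsto\eta(r)\,b(\theta)$ is a bounded map $H^{m,p}(\s^{d-1})\to H^{m,p}_N$.
\item[(b)] The representation \eqref{eq:expansion} is unique, and
$\int\x^{-d-1}|v|\,dx\le C\,\|v\|_{\AH^{m,p}_N}$. In particular, $\AH^{m,p}_N$ is a Banach space that embeds continuously
in the tempered distributions.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Iterating $\partial_j=\theta_j\partial_r+r^{-1}T_j$ gives
$|\partial^\alpha(\eta b)|\le C\,r^{-N^*-1}\sum_{i\le m}|\nabla^i_\theta b|$ for $|\alpha|\le m$ and $r\ge 1$.
Now integrate in polar coordinates and use \eqref{eq:threshold}.

(b) Suppose that $v=0$ in \eqref{eq:expansion} and that $b_k$ is the first non-zero coefficient. Then
$\|f(r\,\cdot)\|_{L^p(\s^{d-1})}\ge c\,r^{-k}$ for some $c>0$ and all large $r$. By \eqref{eq:threshold} this contradicts
$f\in H^{m,p}_N$. The estimate follows from polar coordinates for the asymptotic terms and from H\"older's
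inequality for $f$.
\end{proof}

\begin{Rem}\label{rem:m}
Remark 1.1 and Theorem 3.1 of \cite{MT-heat}, though not Theorem 1.1 there, also state that the constant in the growth
estimate is independent of $m$. This cannot hold with the usual Sobolev norms on $\s^{d-1}$, for which
$\|\chi\|_{\AH^{m,p}_N}$ is independent of $m$. Indeed, $S(1)\chi=\chi+f$ with the Schwartz remainder
$f=(1-\chi)-G_1*(1-\chi)$. If $\|f\|_{H^{m,p}_N}$ were bounded in $m$, the Sobolev inequality would bound all derivatives
of $f$ by a single constant, and $f$ would be real analytic. Since $G_1*(1-\chi)$ is real analytic, the non-zero,
compactly supported function $1-\chi$ would be real analytic too, which is impossible.
\end{Rem}

\end{document}
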